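# How fast does a de Sitter vacuum ring down?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive holographic QFT in de Sitter spacetime approaches its Bunch–Davies vacuum through quasinormal modes. In the $2+1$ dimensional toy model of Buchel, the first few modes are known perturbatively in the mass and numerically. We prove results that hold for every mass and constrain the whole spectrum. The de Sitter invariant vacuum is unique and mode stable. Its slowest mode is simple and purely dissipative, with a decay rate strictly between $2H$ and $3H$. Both bounds are sharp, and the upper one is approached only logarithmically at large mass.

## 1 Introduction

A strongly coupled non-conformal theory in de Sitter spacetime does not equilibrate. Instead it settles into a de Sitter invariant state that keeps producing comoving entropy [2,3,4]. Buchel showed that the approach to this Bunch–Davies (BD) vacuum is governed by a discrete set of quasinormal modes (QNMs) [1]. He computed the modes labelled $n=2,\dots,5$ as series around the conformal limit, and numerically over a finite range of masses. All of them were purely dissipative except $n=3$, whose oscillation was left unexplained.

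Penín, Skenderis and Withers extended the perturbative spectrum to nonzero momentum and to spin 2 [5]. Master equations for general Einstein–scalar models were derived in [6,7], and a numerical search in one five-dimensional model found no instabilities [7]. Related spectra in a crunching geometry were studied earlier in [8].

Stability is not automatic: with a second bulk scalar, the vacuum of [1] can become unstable as the mass increases [4]. To our knowledge, none of this work controls all the modes, or even the slowest one, at arbitrary mass. We therefore ask:

> *Is the BD vacuum stable for every mass, and how fast can it relax?*

We use the model of [1],

$$
S_4=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,\Big[R+6-\tfrac12(\nabla\phi)^2+\phi^2\Big].\tag{1.1}
$$

It describes a $CFT_3$ deformed by a dimension two operator with coefficient $\Lambda$, in de Sitter spacetime with Hubble constant $H$. Put $p_1=\Lambda/H$. By the symmetry $\phi\to-\phi$ we may take $p_1>0$.

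As in [1], a QNM is a linearized solution that is smooth at the bulk horizon in ingoing Eddington–Finkelstein (EF) coordinates and preserves $\Lambda$ and the boundary metric. Pure gauge solutions are not counted. We write $\gamma=i\omega/H$, so that a mode behaves as $e^{-\gamma Ht}$.

**Theorem.** *For every $p_1>0$ the following hold.*

1. *There is exactly one de Sitter invariant vacuum with a regular horizon.*
2. *The scalar spectrum contains a simple real mode $\gamma_1$ with*
$$
2<\gamma_1<\min\Big\{3,\;2+\frac{p_1}{9}\Big\}.\tag{1.2}
$$
*All other scalar modes obey $\operatorname{Re}\gamma\ge\gamma_1+\varepsilon$ for some $\varepsilon=\varepsilon(p_1)>0$.*
3. *All spin-2 modes obey $\operatorname{Re}\gamma>3$.*
4. *The bounds $2$ and $3$ are sharp: $\gamma_1\to2$ as $p_1\to0$, and*
$$
\gamma_1=3-\sqrt{\frac{3}{4\ln p_1}}\;\big(1+o(1)\big),\qquad p_1\to\infty .\tag{1.3}
$$

In section 2.1 we construct the vacua and prove inequalities for them. In section 2.2 we derive the scalar master equation and prove part 1. Parts 2 and 3 are proved in sections 2.3 and 2.4. In section 2.5 we explain the $n=3$ mode and prove part 4. Section 3 lists what remains open.

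## 2 Holographic vacuum and its fluctuations

Set $H=1$. The late-time solutions of [1] are de Sitter sliced domain walls [2,6],

$$
ds^2=a(z)^2\big(dz^2-dt^2+e^{2t}d\boldsymbol x^2\big),\qquad \phi=\phi(z),\qquad u\equiv e^{y}\equiv e^{-2z}.\tag{2.1}
$$

A prime denotes $d/dy$. The boundary is at $y=0$. The horizon is at $u=0$, which is the surface $A_v=0$ of [1]. The EF coordinates are $v=t-z$ and $r$, with $dr=-a^2dz$. Smoothness in $r$ at the horizon is the same as smoothness in $u$.

Fluctuations separate into $dS_3$ harmonics [5, section 4]. At momentum $k$, the factor $e^{-\gamma t}$ is replaced by $e^{-t}J_{\gamma-1}(ke^{-t})e^{i\boldsymbol k\cdot\boldsymbol x}$. The scalar and spin-2 radial problems do not contain $k$, and the vector sector is empty. It is therefore enough to work at $k=0$.

### 2.1 BD vacua at arbitrary mass

Let $\rho$ be the proper distance from the horizon, let a dot denote $d/d\rho$, and put $h=\dot a/a$. The vacuum equations are

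$$
h^2=1+\frac1{a^2}+\frac{\phi^2}6+\frac{\dot\phi^2}{12},\qquad \ddot\phi+3h\dot\phi+2\phi=0 .\tag{2.2}
$$

Each horizon value $\phi_0$ determines one regular local solution, with $a/\rho$ and $\phi$ analytic in $\rho^2$. Take $\phi_0>0$ and put $\xi=-\dot\phi/\phi$. Then

$$
\dot\xi=2+\xi^2-3h\xi=(2-\xi)(1-\xi)-3\xi(h-1).\tag{2.3}
$$

Since $h>1$, we have $0<\xi<1$. Hence $0<\phi<\phi_0$ and the solution is global. For $\rho\ge1$, $h$ is bounded, so $\xi$ is bounded away from zero. Thus $\phi$ and $h-1$ decay exponentially, and by (2.3) so does $1-\xi$. These estimates are uniform for bounded $\phi_0$.

Since $d\ln(a\phi)/d\rho=h-\xi$, the source $p_1=\lim a\phi$ exists and is positive. It tends to zero with $\phi_0$.

Now define

$$
\chi=a\phi,\qquad P=-\phi'=\tfrac12\xi\chi,\qquad X=\frac{\chi^2}{12},\qquad Q=\frac{P^2}4 .\tag{2.4}
$$

For $y<0$ we have $X>\frac43Q$. At the boundary, $X=p_1^2/12$ and $Q=p_1^2/16$. With $K=a'/a$, equations (2.2) give

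$$
K^2=\tfrac14+\tfrac14a^2+\tfrac12X+\tfrac13Q,\qquad K'=K^2-\tfrac14-Q,\qquad P'+2KP=\tfrac12a^2\phi .\tag{2.5}
$$

It follows that $\chi''/\chi=K'+K^2-a^2/2$ and $P''/P=4K^2-2K'-a^2/2$. The warp factor cancels from both expressions:

$$
\chi''=\big(\tfrac14+X-\tfrac13Q\big)\chi,\qquad P''=\big(1+X+\tfrac83Q\big)P .\tag{2.6}
$$

This polynomial system is regular at the AdS boundary. Introduce

$$
B=\frac{P'}P,\qquad C=\frac{\chi'}\chi,\qquad D=B-C,
$$

$$
U_0=P\Big(\frac1P\Big)''-1=2(B^2-1)-X-\tfrac83Q,\qquad \eta=\frac{U_0}X,\qquad U=U_0+Q .\tag{2.7}
$$

Near the horizon write $B=1+\sum_{j\ge1} b_ju^j$ and $Q=\sum_{j\ge2}Q_ju^j$. From (2.6),

$$
X=3b_1u+\dots,\qquad U_0=b_1u+\dots,\qquad b_2=2b_1^2+\tfrac23Q_2,\qquad Q_3=2b_1Q_2,\tag{2.8}
$$

with $b_1,Q_2>0$.

We will often use the following *positivity rule*. If $F'+bF>0$ for $y<0$, and $F\exp\int^yb\to0$ as $y\to-\infty$, then $F>0$ for $y\le0$.

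**Lemma 1.** *For all $y\le0$,*

$$
B>1,\qquad B'>0,\qquad 0<D\le\tfrac12B,\qquad 0<\eta<\tfrac13,\qquad 4D^2<3\eta+3Q,\tag{2.9}
$$

$$
4\phi_0<\frac{\chi^2}{P}\le2p_1,\qquad U_0'>U_0,\qquad U''-U-3U^2>3Q .\tag{2.10}
$$

*Proof.* Equations (2.6) give

$$
B'=1-B^2+X+\tfrac83Q=B^2-1-U_0,\qquad C'=\tfrac14-C^2+X-\tfrac13Q,
$$

$$
D'=\tfrac34+3Q-(B+C)D,\qquad U_0'=2XD-2BU_0,\qquad \eta'=2D-2(B+C)\eta .\tag{2.11}
$$

The positivity rule yields in turn $B>1$, $C>\frac12$, $D>0$ and $0<\eta<1$. Next,

$$
B^2=1+\tfrac12X(1+\eta)+\tfrac43Q,\qquad C^2=\tfrac14+\tfrac12X-\tfrac16Q(1-\eta).\tag{2.12}
$$

The first identity is (2.7). For the second, the difference $F$ of the two sides obeys $F'=-2CF$ and is bounded at the horizon, so it vanishes. Consequently

$$
B'=\tfrac12X(1-\eta)+\tfrac43Q>0,\qquad 4C^2-B^2=\tfrac12(3-\eta)\big(X-\tfrac43Q\big).
$$

So $B<2C$ for $y<0$. This gives $D\le B/2$, and shows that $\chi^2/P$ increases from its horizon value $4\phi_0$ to its boundary value $2p_1$.

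Put $L=3Q+3\eta-4D^2$. From (2.11),

$$
\big(\tfrac13-\eta\big)'+2(B+C)\big(\tfrac13-\eta\big)=\tfrac43(2C-B),
$$

$$
L'+2(B+C)L=Q\,(12B+6C-24D).
$$

Both right sides are positive for $y<0$. Hence $\eta<\frac13$ and $L>0$.

Differentiating $U_0'$ once more gives

$$
U_0''=X\big[\tfrac32+6Q-4D^2-2(B^2-C^2)\big]+\big(4+X+\tfrac83Q+3U_0\big)U_0 .
$$

With (2.12) this becomes

$$
U_0''-U_0-3U_0^2=X(L+3Q\eta)>0 .
$$

The positivity rule, applied to $U_0'-U_0$ with $b=1$, gives $U_0'>U_0$. Finally $Q''=(4+3X+8Q+U_0)Q$, so

$$
U''-U-3U^2=X(L+3Q\eta)+Q\,(3+3X+5Q-5U_0)>3Q,
$$

because $U_0<X/3$. ∎

At the boundary, (2.12) and $0<\eta<\frac13$ give

$$
1+\tfrac18p_1^2<B(0)^2<1+\tfrac5{36}p_1^2 .\tag{2.13}
$$

Since $\phi=p_1z-p_1B(0)z^2+\dots$, the vacuum energy in the scheme of [1] is $2\kappa^2\mathcal E_v=\frac13p_1^2B(0)$. So (2.13) determines it to within 6% at every mass. The numerical value $B(0)/p_1\simeq0.37$ found at large mass in [5] lies in this range.

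### 2.2 Master equation for scalar fluctuations

Consider any metric $g_{ab}dx^adx^b+e^{2\psi}d\boldsymbol x^2$ whose fields depend only on the two coordinates $x^a$. This includes the EF ansatz of [1]. Let $\mathcal R$ be the scalar curvature of $g_{ab}$ and put $V=-6-\phi^2$. The field equations are

$$
\tfrac12\mathcal Rg_{ab}-2(\nabla_a\nabla_b\psi+\nabla_a\psi\nabla_b\psi)=\tfrac12\nabla_a\phi\nabla_b\phi+\tfrac12Vg_{ab},
$$

$$
\Box\psi+2|\nabla\psi|^2=-\tfrac12V,\qquad \Box\phi+2\nabla\psi\cdot\nabla\phi=-2\phi .
$$

The Weyl curvature is proportional to

$$
\mathcal C=|\nabla\psi|^2+\tfrac16V-\tfrac1{12}|\nabla\phi|^2 .
$$

Put $\ell=\nabla\phi/|\nabla\phi|$. Differentiating $\mathcal C$ and using the field equations, we get

$$
\mathcal V\equiv\frac{6\,\nabla(e^{3\psi}\mathcal C)}{e^{3\psi}|\nabla\phi|^2}=(\nabla\cdot\ell-\ell\cdot\nabla\psi)\,\ell-\nabla_\ell\ell .\tag{2.14}
$$

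In two dimensions, $\nabla\cdot[(\nabla\cdot\ell)\ell-\nabla_\ell\ell]=-\mathcal R/2$. Therefore

$$
\nabla\cdot\mathcal V+2(\ell\cdot\nabla\psi)(\ell\cdot\mathcal V)-\mathcal V\cdot\nabla\psi
=-\tfrac12\mathcal R-e^{-\psi}\ell^a\ell^b\nabla_a\nabla_be^{\psi}=\tfrac32\,\mathcal C .\tag{2.15}
$$

By (2.2), $\mathcal C$ vanishes in the vacuum, so its variation is gauge invariant. Write $\delta\mathcal C=a^{-3}w(y)e^{-\gamma t}$. Linearizing (2.15) gives

$$
w''-2Bw'+\big[s(2-s)-Q\big]w=0,\qquad s\equiv\frac{3-\gamma}2 .\tag{2.16}
$$

The boundary conditions are

$$
w=u^s\times(\text{smooth in }u),\qquad w'\big|_{y=0}=0 .\tag{2.17}
$$

The first says that $\delta\mathcal C$ is smooth in EF coordinates. For the second, use Fefferman–Graham gauge. There a source-free mode has $\delta\phi=O(z^2)$ and relative metric perturbation $O(z^3)$. The right side of (2.14) then gives $\ell\cdot\mathcal V=O(z^3)$, while the left side gives $\ell\cdot\mathcal V\propto z^2w'$.

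Conversely, (2.16) is the continuation to (2.1) of the equation for the Bardeen potential in an open universe [9]. Each of its solutions gives a linearized solution in longitudinal gauge:

$$
\delta(ds^2)=2aw\,e^{-\gamma t}\big(-dz^2-dt^2+e^{2t}d\boldsymbol x^2\big),\qquad \delta\phi=\frac{4w'}{aP}\,e^{-\gamma t}.\tag{2.18}
$$

Under (2.17), this solution is smooth at the horizon and changes neither source. For $\gamma\ne0,-1$ the longitudinal gauge has no residual freedom, so the solution is not pure gauge.

With $w=Pq$ and $\beta=s-1$, the problem becomes

$$
q''=(\beta^2+U)\,q,\qquad q=u^\beta\times(\text{smooth}),\qquad (q'+Bq)\big|_{y=0}=0 .\tag{2.19}
$$

For $\operatorname{Re}s>0$ the horizon condition fixes $q$ up to normalization. A second smooth solution could occur only at $s=1$ or $s=\frac12$. In both cases the second Frobenius solution contains a logarithm; at $s=\frac12$ this is because $b_1\neq0$.

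*Proof of part 1.* The boundary is the point where $2P/\chi=1$. Solutions of (2.6) cross it transversally because $D>0$, so $p_1(\phi_0)$ is smooth.

Let $q_0=u^{1/2}(1+\dots)$ solve the differential equation in (2.19) at $\gamma=0$. Since $U>0$, both $q_0$ and $q_0'$ are positive. With $w=Pq_0$, (2.18) is a regular de Sitter invariant perturbation, so it is tangent to the family of vacua. Its $\delta\phi$ is positive at the horizon, and $a\,\delta\phi$ is positive at the boundary. Hence $dp_1/d\phi_0>0$.

We know that $p_1\to0$ as $\phi_0\to0$, and $p_1>2\phi_0$ by (2.10). So $\phi_0\mapsto p_1$ is a bijection of $(0,\infty)$. Nonpositive $\phi_0$ gives nonpositive $p_1$. ∎

The variable $w$ misses no mode. If $w\equiv0$, then by (2.14) the level sets of $\phi$ remain equidistant and umbilic. The perturbed solution is then again a domain wall over the same boundary metric. At fixed $p_1$ it is pure gauge, because $dp_1/d\phi_0\ne0$.

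### 2.3 The slowest mode

The problem (2.19) is not self-adjoint, so $U>0$ says nothing about complex damped modes. We use a Darboux transformation [10] to replace $U$ by a *negative* potential of order $u^2$. A comparison of Perron–Frobenius type then controls complex frequencies by real ones.

Define

$$
W=\frac{q_0'}{q_0},\qquad Z=2W'-U=U+\tfrac12-2W^2,
$$

where we used $W'=\frac14+U-W^2$.

**Lemma 2.** *We have $\frac12<W<\frac12B$ and $Z>0$. At the horizon, $Z=O(u^2)$.*

*Proof.* The bounds on $W$ follow from the positivity rule, using $U>0$ and

$$
\big(\tfrac12B-W\big)'+\big(\tfrac12B+W\big)\big(\tfrac12B-W\big)=\tfrac38X(1-3\eta)>0 .
$$

Since $W=\frac12+\frac12b_1u+\dots$, we have $Z=O(u^2)$. With $J=U'-2WU$,

$$
Z'+2WZ=J,\qquad J'+2WJ=(U''-U-3U^2)+UZ .
$$

The bracket exceeds $3Q$ by Lemma 1, while $UZ=O(u^3)$. So $J$ and $Z$ are positive near the horizon. The same two equations prevent either from being the first to vanish. ∎

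For $\operatorname{Re}s>0$, let $g_s=1+O(u^2)$ be the solution, analytic in $u$ at the horizon, of

$$
g''+2\beta g'+Zg=0 .
$$

Its recursion has denominators $n(n-2+2s)$ with $n\ge2$, so $g_s$ is holomorphic in $s$. Put $\tilde q=u^\beta g_s$ and $q=\tilde q'+W\tilde q$. Then

$$
q'=Wq+\big(\beta^2-\tfrac14\big)\tilde q,\qquad q=u^\beta\big(s-\tfrac12+\tfrac12b_1u+\dots\big).\tag{2.20}
$$

One more derivative shows that $q$ solves the equation in (2.19). It is regular and never identically zero. The modes with $\operatorname{Re}s>0$ are therefore the zeros of

$$
(q'+Bq)\big|_{y=0}=\Pi(s)\,g_s(0)+N g_s'(0),\tag{2.21}
$$

where

$$
N=B(0)+W(0),\qquad \Pi(s)=\beta^2-\tfrac14+N\big(\beta+W(0)\big).
$$

Put $\mu_s=-g_s'/g_s$. Let $I$ be the set of real $s>0$ for which $g_s>0$ on $y\le0$.

**Lemma 3.** *If $\sigma\in I$ and $\operatorname{Re}s\ge\sigma$, then $g_s$ has no zeros on $y\le0$ and $|\mu_s|\le\mu_\sigma$. Moreover $I=(s_0,\infty)$ with $0\le s_0<\frac12$, and $\mu_s(0)\to+\infty$ as $s\downarrow s_0$.*

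*Proof.* The function $\mu_s$ is the unique $O(u^2)$ solution of $\mu'=(2-2s)\mu+\mu^2+Z$. Equivalently,

$$
\mu_s(y)=\int_{-\infty}^y e^{(2-2s)(y-\bar y)}\big(Z+\mu_s^2\big)\,d\bar y .\tag{2.22}
$$

Iterate this equation starting from zero. At $s=\sigma$ the iterates increase, because $Z>0$, and they are bounded by $\mu_\sigma$. By induction, the iterates at $s$ and their successive differences are bounded in modulus by those at $\sigma$. So they converge and $|\mu_s|\le\mu_\sigma$. In particular $g_s$ cannot vanish. It follows that the open set $I$ is a half-line if it is nonempty.

At $s=\frac12$, (2.20) shows that $q$ is a positive multiple of $q_0$. Then $(q_0\tilde q)'=q_0q>0$, and $q_0\tilde q\to1$ at the horizon. So $\frac12\in I$.

If $s_0=0$, the first iterate in (2.22) already diverges as $s\downarrow0$. If $s_0>0$, then $g_{s_0}\ge0$ has a zero. An interior zero would be double, so the zero is at $y=0$, with $g'_{s_0}(0)<0$. In both cases $\mu_s(0)\to+\infty$. ∎

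Define

$$
\theta=\min\{1,\,p_1/9\},\qquad s_*=\tfrac12(1-\theta).
$$

Since $\frac14+8\big(\frac{11}{36}\big)^2=\frac{1292}{1296}<1$, the Cauchy–Schwarz inequality and (2.13) give

$$
B(0)>\tfrac12+\tfrac{11}{36}p_1\ge\tfrac12+\tfrac{11}4\theta .\tag{2.23}
$$

**Lemma 4.** *For real $s\ge s_*$, both $\partial_s\Pi$ and $G\equiv(\partial_s\Pi)^2-2\Pi$ are positive.*

*Proof.* Here $B$ and $W$ stand for their boundary values. First, $\partial_s\Pi=2\beta+B+W>B-\frac12-\theta>0$. Since $\partial_sG=2\partial_s\Pi$, it suffices to check $G>0$ at $s_*$, where $\beta=-\frac12(1+\theta)$. The expression

$$
G=2\beta^2+2\beta(B+W)+B^2-W^2+\tfrac12
$$

decreases with $W$. Using $W<B/2$ we get

$$
4G>3(B-1-\theta)^2+2-(1+\theta)^2 .
$$

For $\theta\le\frac27$ this is positive because $(1+\theta)^2<2$. For $\theta>\frac27$, (2.23) gives $B-1-\theta>\frac74\theta-\frac12>0$. Hence $64G>131\theta^2-116\theta+28$, and this quadratic has negative discriminant. ∎

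**Lemma 5.** *If $p_1<9$, then (2.21) is negative at $s=s_*$.*

*Proof.* At $s=s_*$ the function $\tau=q'/q-\beta$ obeys $\tau'=(1+\theta)\tau-\tau^2+U$, and $\tau=-b_1u/\theta+O(u^2)$. So $\Delta=\tau+U_0/\theta$ is $O(u^2)$, and

$$
\Delta'-\Big(1+\theta-\tau+\frac{U_0}\theta\Big)\Delta=\frac{U_0'-U_0}\theta+Q-\frac{U_0^2}{\theta^2}.
$$

By Lemma 1, $U_0'>U_0$ and $U_0<\chi^2/36\le p_1P/18=\theta\sqrt Q$. The right side is therefore positive. Since $\theta<1$ the positivity rule applies, and $\tau>-U_0/\theta$ as long as $q\neq0$.

A first zero of $q$ would need $\tau\to-\infty$, so there is none. By (2.20), $q<0$ throughout. At the boundary $U_0/\theta<p_1/4$, so (2.23) gives

$$
\frac{q'}q+B>B-\frac12-\frac{p_1}{18}-\frac{p_1}4>0 .\qquad∎
$$

*Proof of part 2.* On $I$, the expression (2.21) has the sign of

$$
\mathcal F(s)=\Pi(s)-N\mu_s(0).
$$

By Lemmas 3 and 4, $\partial_s\mathcal F>0$ for $s>\max\{s_0,s_*\}$. By Lemmas 3 and 5, $\mathcal F$ is negative near the left end of this range. It is positive at $s=\frac12$, where $q$ is a positive multiple of $q_0$. So $\mathcal F$ has exactly one zero $s_1$ in this range, the zero is simple, and $s_*<s_1<\frac12$. With $\gamma_1=3-2s_1$, this is (1.2).

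Now let $s=\sigma+i\nu\neq s_1$ with $\sigma\ge s_1$. Since $\Pi$ is a monic quadratic,

$$
|\Pi(s)|^2=\Pi(\sigma)^2+G(\sigma)\,\nu^2+\nu^4 .
$$

Lemmas 3 and 4 then give

$$
|\Pi(s)|>\Pi(s_1)=N\mu_{s_1}(0)\ge N|\mu_s(0)|,\qquad g_s(0)\ne0 .
$$

So $s$ is not a mode.

Finally, fix $\sigma\in I$ below $s_1$. Any mode with $\operatorname{Re}s\ge\sigma$ obeys $|\Pi(s)|\le N\mu_\sigma(0)$. Such modes are zeros of a holomorphic function in a compact set, so there are finitely many. This gives the gap $\varepsilon$. ∎

### 2.4 Spin-2 modes

The radial profile $T$ of a transverse traceless fluctuation satisfies [5]

$$
(a^2T')'=\big(\beta^2-\tfrac14\big)a^2T,\qquad T=u^{-\gamma/2}\times(\text{smooth}),\qquad T=O(z^3)\ \text{ as } z\to0 .
$$

As in open inflation [9], it is convenient to pass to a variable whose potential is $Q$. Put $aT'=u^\beta f$. Since $a(1/a)''=\frac14+Q$ by (2.5), a mode gives a nonzero $f$, smooth in $u$, with

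$$
f''+2\beta f'=Qf,\qquad f\big|_{y=0}=0 .\tag{2.24}
$$

*Proof of part 3.* Suppose $\operatorname{Re}\gamma\le3$, that is, $\operatorname{Re}s\ge0$. Two values of $s$ need separate treatment.

- At $s=\frac12$ we have $T'\propto a^{-2}$. By (2.5), $K-\frac12$ has a nonzero term of order $u$. So $T$ contains $\ln u$ and is not regular.
- At $s=0$, smoothness forces $f\propto u^2+\dots$. Then $u^\beta f$ can be taken positive, increasing and convex in $y$, so it has no zero.

For all other $s$ we may normalize

$$
f=1+\frac{Q_2}{4s}u^2+\frac{Q_3}{3(1+2s)}u^3+\dots\tag{2.25}
$$

Write $2\beta=\alpha+i\nu$ and $m+ij=u^\alpha\bar ff'$. From (2.24),

$$
m'=u^\alpha\big(|f'|^2+Q|f|^2\big)+\nu j,\qquad j'=-\nu m .
$$

Differentiating again gives

$$
m''+(\nu^2-4Q)\,m=S\equiv(u^\alpha Q)'|f|^2-\alpha u^\alpha|f'|^2,
$$

$$
S'=(u^\alpha Q)''|f|^2+\alpha^2u^\alpha|f'|^2+2Q'm .
$$

By Lemma 1, $Q'>0$ and $(u^\alpha Q)''=[(\alpha+2B)^2+2B']u^\alpha Q>0$. So $S'>0$ wherever $m\ge0$. We now use an energy of Sonin–Pólya type,

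$$
E=\tfrac12m'^2+\tfrac12(\nu^2-4Q)m^2-Sm,\qquad E'=-2Q'm^2-S'm .
$$

By (2.25), $E\to0$ at the horizon and $m>0$ near it. The sign of $m$ comes from the $Q_2$ term if $\operatorname{Re}s>0$, and from the $Q_3$ term if $\operatorname{Re}s=0$. Thus $E$ is negative and decreasing as long as $m>0$.

At a first zero of $m$ we would have $E=\frac12m'^2\ge0$, a contradiction. Hence $m>0$ at $y=0$, and $f$ does not vanish there. ∎

### 2.5 Small and large mass

Write the regular solution of (2.16) as $w=u^s\sum f_nu^n$ with $f_0=1$. The recursion is

$$
n(n-2+2s)f_n=\sum_{j\ge1}\big[2b_j(n-j+s)+Q_j\big]f_{n-j}.
$$

Using (2.8),

$$
f_1=\frac{2sb_1}{2s-1},\qquad f_2=\frac{3sb_1^2}{2s-1}+\frac{Q_2}3+\frac{Q_2}{4s}.\tag{2.26}
$$

**Small mass.** To leading order, $B=1+p_1^2(u/36+u^2/24)$ and $Q=p_1^2u^2/16$. The mode condition is $\sum(n+s)f_n=0$. Near $s=\frac12$ it gives

$$
\gamma_1=2+3b_1+\dots=2+\frac{p_1^2}{12}+\dots
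$$

For $s$ of order $p_1$ it reads

$$
s+\frac{Q_2}{2s}+\frac{11}{12}Q_2=O(p_1^3)\quad\Longrightarrow\quad\gamma=3\pm\frac{i\sqrt2}4\,p_1+\frac{11}{192}\,p_1^2+\dots\tag{2.27}
$$

Both expansions agree with [1], which checks (2.16) and (2.17).

Equation (2.27) also shows why the $n=3$ mode oscillates. Its first term has a zero already in the CFT. This is the solution $w=1$, a linearized black brane whose energy density dilutes as $e^{-3t}$. The horizon series has a pole at the same frequency. The coincidence makes the mode condition quadratic, and $Q_2>0$ makes its roots complex.

**Large mass.** Here a zero and a pole meet at $s=0$ again, but with the opposite relative sign.

*Proof of part 4.* The limit $p_1\to0$ follows from (1.2). By the proof of part 1, $p_1\to\infty$ means $\phi_0\to\infty$.

Put $\epsilon=6/\phi_0$. Rescale $u$ by a constant to a variable $\zeta$ in which $X=2\zeta+\dots$. Then $\varpi\equiv P/\epsilon=\zeta+\dots$ and $Q=\epsilon^2\varpi^2/4$. By (2.6), as $\epsilon\to0$,

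$$
X\to\frac{2\zeta}{(1-\zeta)^2},\qquad \varpi\to\frac{\zeta(3-\zeta)}{3(1-\zeta)},\tag{2.28}
$$

locally uniformly on $0\le\zeta<1$. Since $2P/\chi\to0$ there, every such $\zeta$ eventually lies in the bulk. At $\epsilon=0$ the regular solution of (2.16) is

$$
w=\frac{\zeta^s}{1-2s}\Big[1-\frac{2s\,(3-\zeta)}{3(1-\zeta)}\Big].\tag{2.29}
$$

To impose the boundary condition, let $s=s_1$ and $\Theta=w'/w$. Then

$$
\Theta'=Q-s(2-s)+2B\Theta-\Theta^2,\qquad \Theta|_{y=0}=0 .
$$

Integrate inward from the boundary. At $\Theta=s$ we would have $\Theta'=Q+2s(B-1)>0$, so $\Theta$ stays below $s$. Also $(\Theta/P^2)'\le\frac14$, and $-y=2z\le2/a\le2\phi_0/\chi$ because $h>1$. Therefore

$$
-\frac{3\epsilon\varpi^2}\chi\le\Theta<s .\tag{2.30}
$$

Suppose $s_1$ had a positive limit point as $\epsilon\to0$. Then $(1-2s)w$ would converge to the function given by (2.29). Its logarithmic derivative tends to $+\infty$ as $\zeta\to1$, which contradicts (2.30). So $s_1\to0$.

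The term $Q_2/4s=\epsilon^2/16s$ in (2.26) is the only singularity of the recursion at $s=0$, and later coefficients depend linearly on it. Hence

$$
w=w_A+\frac{\epsilon^2}{16s}\,w_B,
$$

where $w_A$ and $w_B$ are analytic in $(s,\epsilon^2)$ near the origin, on compact subsets of $0<\zeta<1$. At $\epsilon=0$, $w_A$ is (2.29). At $\epsilon=s=0$, $w_B=\zeta^2+\dots$ obeys $w_B'=2\varpi^2$. Thus

$$
w'=s\Big[1-\frac{4\zeta}{3(1-\zeta)^2}\Big]+\frac{\epsilon^2}{8s}\varpi^2+o\Big(s+\frac{\epsilon^2}s\Big).
$$

The bound $\Theta<s$ forces $\epsilon^2/s\to0$, so $w\to1$. Divide (2.30) by $s+\epsilon^2/s\ge2\epsilon$, and let $\lambda$ be any limit point of $s^2/(s^2+\epsilon^2)$. With the limiting functions (2.28) we obtain

$$
-\frac{3\varpi^2}{2\chi}\le\lambda\Big[1-\frac{4\zeta}{3(1-\zeta)^2}\Big]+\frac{1-\lambda}8\,\varpi^2\le1 .
$$

Multiply by $(1-\zeta)^2$ and let $\zeta\to1$. Both outer terms vanish, so $\frac43\lambda=\frac1{18}(1-\lambda)$. Hence $s_1^2/\epsilon^2\to\frac1{24}$, that is,

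$$
3-\gamma_1=\frac{\sqrt6}{\phi_0}\,\big(1+o(1)\big).\tag{2.31}
$$

It remains to relate $\phi_0$ to $p_1$. This is the e-fold count of slow-roll inflation, with errors controlled by Lemma 1. Since $\dot\xi=2\xi D/a>0$, (2.3) gives $\xi<1/h<\sqrt6/\phi$. Since $4D^2<1+3Q$, we also have $\dot\xi<\xi/a+\xi^2\phi/2$. Equations (2.2) and (2.3) then give, for large $\phi$ and $\chi$,

$$
3h\xi=2+O(\phi^{-1}+\chi^{-1}),\qquad
\frac{d\phi^2}{d\ln\chi}=-\frac{2\xi\phi^2}{h-\xi}=-8+O(\phi^{-1}+\chi^{-1}),
$$

with absolute constants.

Fix a large $M$ and integrate from the point where $\chi=M$ to the point where $\phi=M$. At the first point $\phi=\phi_0-O(\epsilon)$, by (2.28). Beyond the second point $a\ge1$ and $\phi\le M$, so the estimates after (2.3) bound the remaining change of $\ln\chi$ independently of $\phi_0$. Taking $\phi_0\to\infty$ and then $M\to\infty$, we find

$$
\ln p_1=\tfrac18\phi_0^2\,\big(1+o(1)\big).
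$$

Together with (2.31), this is (1.3). ∎

## 3 Conclusion

The BD vacuum of the model (1.1) is unique and mode stable for every $\Lambda/H$. Its slowest mode never oscillates. Because this mode is simple, its decay rate varies continuously with the mass, and it takes every value between $2H$ and $3H$. Even for $\Lambda\gg H$ the relaxation time is set by the expansion, and the slowest mode decays more slowly than conformal radiation dilutes.

These results concern the spectrum. We have not proved completeness of the modes or nonlinear stability, and we have not ordered the scalar modes above $\gamma_1$. The main structural input was the inequality $U''>U+3U^2$, which makes the Darboux-transformed potential negative. It remains to find which other bulk potentials satisfy it.
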